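\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assu}[theo]{Assumption}

\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kinf}{\mathfrak{K}_{p_0}^\infty}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dive}{div}

\title[An elementary proof of observability]{An elementary proof of observability
for the Schr\"odinger equation with subquadratic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

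\begin{document}

\begin{abstract}
For the Schr\"odinger equation in $\R^d$ with a subquadratic confining potential,
a theorem of Prouff characterizes the observation sets, up to thickening, by the
time that high-energy classical trajectories spend in them. We give a short proof
of this theorem that uses no pseudodifferential calculus. It rests on one
computation: the squared modulus of a windowed Fourier transform of the solution
satisfies the Liouville equation, up to an error controlled by one derivative of
the test function. The argument also removes a logarithmic loss from the necessary
condition, and does not require the potential to be confining.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This article deals with the Schr\"odinger equation
\begin{equation}\label{eq:schrodinger}
i\partial_t\psi=P\psi,\qquad P=V(x)-\tfrac12\Delta,\qquad t\in\R,\ x\in\R^d,
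\end{equation}
for a real potential $V$. Given a measurable set $\omega\subset\R^d$ and a time
$T>0$, one asks whether
\begin{equation}
\exists C>0:\ \forall u\in L^2(\R^d),\qquad
\|u\|_{L^2(\R^d)}^2\le C\int_0^T\|e^{-itP}u\|_{L^2(\omega)}^2\,dt .
\tag*{$\Obs(\omega,T)$}
\end{equation}
This is the observability inequality, and $C$ is called its cost.

On a compact manifold, Lebeau~\cite{Leb} proved that the Schr\"odinger equation is
observable under the geometric control condition of Bardos, Lebeau and
Rauch~\cite{BLR}. On the real line, the measurable observation sets for the
potential $|x|^{2m}$ were determined by Huang, Wang and Wang~\cite{HWW} for
positive integers $m$, and recently by Chen, Liu and Liu~\cite{CLL} for $m=1/2$
and by Y.~Wang~\cite{Wang} for the other $m\in(0,1)$. These results are
one-dimensional. In any dimension, and for a general class of subquadratic
confining potentials, Prouff~\cite[Theorem~1.3]{Prouff} found a condition on the
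Hamiltonian flow which is necessary and sufficient up to a thickening of $\omega$.
His proof, the only one we know of, uses the Weyl calculus. It combines the
Calder\'on--Vaillancourt theorem with versions of the composition formula, of
Egorov's theorem and of the sharp G{\aa}rding inequality whose remainders are
refined for the purpose.

Another line of work compares the quantum and classical evolutions through the
Husimi function, a non-negative density on phase space. Golse and Paul~\cite{GP}
obtained in this way lower bounds for the mass observed in a thickened set. For a
pure state, their error term is proportional to the spread of the initial datum in
phase space, so that it is not uniform on the unit sphere of $L^2$. Cotler and
Hern\'andez~\cite{CH} proved an Egorov theorem for Husimi functions in Wasserstein
distances, uniformly over all states and for general Hamiltonians. They propagate
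higher moments with the help of the Weyl calculus, deduce the result for mixtures
of coherent states, and reach arbitrary states by a transport inequality for
unitary operators that are local in phase space.

\subsection*{Motivations, assumptions and notation}

Our purpose is to prove Prouff's theorem by a direct computation, relying on none
of the results above. The following hypothesis is all that we need.

\begin{assu}\label{assum}
The potentials $V$ and $V_0$ are smooth and real-valued. Their derivatives of order
at least $2$ are bounded on $\R^d$, and so is $\nabla(V-V_0)$.
\end{assu}

In~\cite{Prouff}, both potentials are comparable to $\jap{x}^{2m}$ at infinity for
some $m\in(0,1]$, where $\jap{x}=(1+|x|^2)^{1/2}$, and for every multi-index
$\alpha$,
\[
|\partial^\alpha V(x)|+|\partial^\alpha V_0(x)|\le C_\alpha\jap{x}^{2m-|\alpha|},
\qquad
|\partial^\alpha(V-V_0)(x)|\le C_\alpha\jap{x}^{2m-1-|\alpha|}.
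\]
The second bound is what it means there for $V$ and $V_0$ to have the same
principal symbol. Since $m\le1$, every such pair satisfies Assumption~\ref{assum}.

We write $\rho=(x,\xi)$ for points of $\R^{2d}$ and set
$p=V(x)+\frac12|\xi|^2$ and $p_0=V_0(x)+\frac12|\xi|^2$. The Hamiltonian vector
field of $p_0$ is
\[
H=\xi\cdot\nabla_x-\nabla V_0(x)\cdot\nabla_\xi .
\]
It is Lipschitz with constant $\Lambda=\max(1,\|\Hess V_0\|_\infty)$. Its flow
$\phi_0^t(\rho)=(x^t(\rho),\xi^t(\rho))$ is therefore complete, and Gr\"onwall's
lemma gives
\begin{equation}\label{eq:lipflow}
|\phi_0^t(\rho)-\phi_0^t(\rho')|\le e^{\Lambda|t|}\,|\rho-\rho'|,
\qquad t\in\R,\quad \rho,\rho'\in\R^{2d}.
\end{equation}
Let $B_R(x)$ be the open ball with center $x$ and radius $R$. For a Borel set
$\omega\subset\R^d$ and $R,T>0$, we put, as in~\cite{Prouff},
\[
\omega_R=\bigcup_{x\in\omega}B_R(x),\qquad
\Kinf(\omega,T)=\liminf_{\rho\to\infty}\int_0^T\one_\omega\bigl(x^t(\rho)\bigr)\,dt .
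\]
Inner products are antilinear in the first variable. The symbol $\|\cdot\|$ stands
for the $L^2$ norm on the whole space or for the associated operator norm, and
$\Lip(b)$ for the Lipschitz constant of $b$. The Fourier transform is
$\widehat f(\xi)=(2\pi)^{-d/2}\int e^{-iy\cdot\xi}f(y)\,dy$.

Besides basic Fourier and functional analysis, we quote two classical facts about
$P$, which the original proof needs as well.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $V$ is smooth, real and satisfies $V(x)\ge-C\jap{x}^2$, then
$V-\frac12\Delta$ is essentially self-adjoint on $C_c^\infty(\R^d)$
\cite[Theorem~X.38 and its corollary]{RS2}. This applies under
Assumption~\ref{assum}, and $P$ denotes the closure.
\item\label{F2} If $q$ is smooth, a solution $u\in L^2(\R^d)$ of $\Delta u=qu$ that
vanishes on a non-empty open set is zero. This is elliptic regularity followed by
unique continuation~\cite[Theorem~XIII.63]{RS4}.
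\end{enumerate}

\subsection{Main result}

\begin{theo}\label{thm:main}
Let $V$ and $V_0$ satisfy Assumption~\ref{assum}, and let $\omega\subset\R^d$ be a
Borel set.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Sufficient condition)} For each $T_0>0$ there is a constant
$L=L(d,T_0,p_0,p)>0$ with the following property. If $\Kinf(\omega,T_0)>0$ and
$R=L/\Kinf(\omega,T_0)$, then $\Obs(\omega_R\setminus K,T)$ holds for every compact
set $K\subset\R^d$ and every $T\ge T_0$.
\item \textup{(Necessary condition)} For each $T>0$ there is a constant
$c=c(d,T,p_0,p)>0$ with the following property. If $\Obs(\omega,T)$ holds with cost
$C_{\mathrm{obs}}$, then for every $R>0$ and every compact set $K\subset\R^d$,
\[
\Kinf(\omega_R\setminus K,T)\ge\frac1{C_{\mathrm{obs}}}-\frac cR .
\]
\end{enumerate}
\end{theo}

This contains~\cite[Theorem~1.3]{Prouff}, where (i) is stated for $T>T_0$, and (ii)
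for $R\ge1$ with the larger error $c\jap{\log R}^{1/2}/R$.

\subsection{Idea of proof and comments}

We multiply the solution by a bump function centered at $x$, take the Fourier
transform, and square the modulus. The result is a non-negative density on phase
space. Lemma~\ref{lem:liouville} shows that this density is transported by $H$, up
to an error involving only the gradient of the test function. We then test it
against a cut-off function of $\omega$ with slope $1/R$. Here is how this compares
with earlier work.

\begin{itemize}
\item The overall scheme is that of~\cite{Prouff}: propagate a slowly varying
cut-off function, remove a compact remainder to get (i), and test on a wave packet
to get (ii). What changes is the way the propagation is carried out. As the density
is non-negative with total mass $\|u\|^2$, pointwise bounds on symbols can simply be
integrated. This replaces both the G{\aa}rding inequality and the
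Calder\'on--Vaillancourt theorem. As Lipschitz symbols are allowed,
\eqref{eq:lipflow} replaces the estimates on higher derivatives of the flow.
Finally, the difference $V-V_0$ is absorbed in a Taylor remainder, so that the flow
of $p$ never appears and no stability estimate is required.

\item Using positive phase space densities in place of the G{\aa}rding inequality
is the principle of the anti-Wick quantization; see~\cite[Section~2.4]{Lerner}. In
observability, it appears in~\cite{GP}, as does our cut-off
function~\eqref{eq:cutoff}. For a Gaussian window and $V=V_0$, the estimate of
Proposition~\ref{prop:egorov} is, up to the form of the constant, the
$1$-Wasserstein case of~\cite[Theorem~1.1]{CH}. Our contribution at this step is the
direct proof, and its use for Theorem~\ref{thm:main}.

\item The transform we use is the wave packet transform of C\'ordoba and
Fefferman~\cite{CF}. Kato, Kobayashi and Ito~\cite{KKI} turned
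\eqref{eq:schrodinger} into a transport equation for this transform by expanding the
potential at the center of the window, and we borrow this idea. An equation for the
Husimi function can be found in~\cite[Section~7.1]{AFFGP}. The point here is that,
with a compactly supported window and for fixed $x$, the error coming from the
potential is the commutator of a Fourier multiplier with a $C_c^\infty$ function. We
bound it by Fourier inversion, a standard device in the theory of operator Lipschitz
functions~\cite{AP}.

\item To discard compact sets, \cite[Section~2.2]{Prouff} estimates the time spent
in a ball on time scales depending on the energy, for every $m>0$. The theorem only
needs a fixed time interval, and for this the classical analogue of the multiplier
of Morawetz~\cite{Mor} is enough.
\end{itemize}

\subsection{Plan of the article}

Section~\ref{sec:classical} contains the only fact about the flow that we need
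beyond~\eqref{eq:lipflow}. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. The compactness--uniqueness argument used there is given in
Appendix~\ref{app}.

\section{Study of the classical dynamics}\label{sec:classical}

We check that bounded sets do not contribute to $\Kinf$.

\begin{lemm}[Removing a bounded set]\label{lem:bounded}
Let $\omega,Z\subset\R^d$ be Borel sets, with $Z$ bounded. Then
$\Kinf(\omega\setminus Z,T)=\Kinf(\omega,T)$ for every $T>0$.
\end{lemm}

\begin{proof}
By~\eqref{eq:lipflow} at times $t$ and $-t$, we have
$e^{-\Lambda T}|\rho|\le|\phi_0^t(\rho)-\phi_0^t(0)|\le e^{\Lambda T}|\rho|$ on
$[0,T]$. Hence there is $C>0$ such that, for $|\rho|$ large,
\begin{equation}\label{eq:size}
|\rho|/C\le|(x^t,\xi^t)|\le C|\rho|,\qquad t\in[0,T].
\end{equation}
The equations $\dot x^t=\xi^t$ and $\dot\xi^t=-\nabla V_0(x^t)$, together with the
Cauchy--Schwarz inequality, give
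\[
\frac{d}{dt}\,\frac{x^t\cdot\xi^t}{\jap{x^t}}
=\frac{\jap{x^t}^2|\xi^t|^2-(x^t\cdot\xi^t)^2}{\jap{x^t}^3}
 -\frac{x^t\cdot\nabla V_0(x^t)}{\jap{x^t}}
\ge\frac{|\xi^t|^2}{\jap{x^t}^3}-|\nabla V_0(x^t)| .
\]
We integrate over $[0,T]$. Since $\nabla V_0$ grows at most linearly, the upper bound
in~\eqref{eq:size} yields
\[
\int_0^T\frac{|\xi^t|^2}{\jap{x^t}^3}\,dt
\le|\xi^0|+|\xi^T|+\int_0^T|\nabla V_0(x^t)|\,dt=O(|\rho|).
\]
By the lower bound in~\eqref{eq:size}, the integrand on the left is at least a fixed
positive multiple of $|\rho|^2$ whenever $x^t\in Z$ and $|\rho|$ is large. Thus
$\int_0^T\one_Z(x^t)\,dt=O(1/|\rho|)$ as $\rho\to\infty$, and the lemma follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix two real functions, depending only on $d$: a window $g\in C_c^\infty(B_1(0))$
with $\|g\|=1$, and $\chi\in C_c^\infty(B_2(0))$ equal to $1$ on $B_1(0)$. For
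$u\in L^2(\R^d)$ and a bounded Borel function $b$ on $\R^{2d}$, set
\[
u_x(y)=g(y-x)u(y),\qquad Wu(x,\xi)=\widehat{u_x}(\xi),\qquad
\mu_u(b)=\int_{\R^{2d}}b\,|Wu|^2\,dx\,d\xi .
\]
If $a$ is a bounded Borel function of $x$ alone, Plancherel's theorem gives
\[
\mu_u(a)=\iint a(x)\,g(y-x)^2\,|u(y)|^2\,dx\,dy .
\]
Taking $a=1$ shows that $W:L^2(\R^d)\to L^2(\R^{2d})$ is an isometry. The same
computation with $\nabla g$ in place of $g$ shows that
$\|\nabla_xWu\|=\|\nabla g\|\,\|u\|$. Moreover, since $|x-y|\le1$ on the support of
the integrand,
\begin{equation}\label{eq:marginal}
|\mu_u(a)-(u,au)|\le\Lip(a)\,\|u\|^2 .
\end{equation}

Along a solution $\psi$ of~\eqref{eq:schrodinger} with values in $\Dom P$, the time
derivative of $\mu_\psi(b)$ is $2\im(bW\psi,WP\psi)$ for real $b$. The next lemma
compares this with the classical prediction.

\begin{lemm}[Approximate Liouville equation]\label{lem:liouville}
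There is a constant $C_0=C_0(d,p_0,p)$ such that, for all real
$b\in C_c^\infty(\R^{2d})$ and all $u\in\Dom P$,
\begin{equation}\label{eq:liouville}
\bigl|2\im(bWu,WPu)-\mu_u(Hb)\bigr|\le C_0\,\|\nabla b\|_\infty\,\|u\|^2 .
\end{equation}
\end{lemm}

\begin{proof}
The functions $b$ and $Hb$ are bounded, so both sides are continuous in $u$ for the
graph norm of $P$. By~\ref{F1}, we may assume that $u\in C_c^\infty(\R^d)$. Then
$w=Wu$ is a Schwartz function, being a partial Fourier transform of an element of
$C_c^\infty(\R^{2d})$.

\medskip
\emph{Step 1 -- The kinetic term.}
From $(\partial_ju)_x(y)=(\partial_{x_j}+\partial_{y_j})u_x(y)$ we get
$W\partial_ju=(\partial_{x_j}+i\xi_j)w$. Hence
$W(-\frac12\Delta u)=\frac12|\xi|^2w-i\xi\cdot\nabla_xw-\frac12\Delta_xw$, and
\[
2\im\bigl(\overline w\,W(-\tfrac12\Delta u)\bigr)
=-\dive_x\bigl(\xi|w|^2+\im(\overline w\,\nabla_xw)\bigr).
\]
Multiplying by $b$ and integrating by parts in $x$, we obtain
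\begin{equation}\label{eq:kinetic}
\begin{aligned}
\bigl|2\im\bigl(bw,W(-\tfrac12\Delta u)\bigr)-\mu_u(\xi\cdot\nabla_xb)\bigr|
&=\Bigl|\int\nabla_xb\cdot\im(\overline w\,\nabla_xw)\,dx\,d\xi\Bigr|\\
&\le\|\nabla g\|\,\|\nabla b\|_\infty\,\|u\|^2 .
\end{aligned}
\end{equation}

\medskip
\emph{Step 2 -- The potential term.}
Fix $x\in\R^d$. Let $M_x=b(x,D_y)$ be the Fourier multiplier on $L^2(\R^d_y)$ with
symbol $\xi\mapsto b(x,\xi)$. It is self-adjoint and preserves the Schwartz class. On
the support of $u_x$ we have $V=\ell_x+r_x$, where
\[
\ell_x(y)=V(x)+(y-x)\cdot\nabla V_0(x),\qquad
r_x(y)=\chi(y-x)\bigl(V(y)-\ell_x(y)\bigr).
\]
These functions are real, so Plancherel's theorem gives
\[
2\im\int b\,\overline w\,W(Vu)\,d\xi
=2\im\bigl(M_xu_x,(\ell_x+r_x)u_x\bigr)
=\bigl(u_x,i[\ell_x+r_x,M_x]u_x\bigr).
\]
Multiplication by $y_j$ acts as $i\partial_{\xi_j}$ on the Fourier side. Therefore
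$i[\ell_x,M_x]$ is the Fourier multiplier with symbol
$-\nabla V_0(x)\cdot\nabla_\xi b(x,\xi)$. Integrating in $x$, we find
\begin{equation}\label{eq:potential}
2\im\bigl(bw,W(Vu)\bigr)+\mu_u(\nabla V_0\cdot\nabla_\xi b)
=\int\bigl(u_x,i[r_x,M_x]u_x\bigr)\,dx .
\end{equation}

\medskip
\emph{Step 3 -- The remainder.}
For $\eta\in\R^d$, the operator
\[
[e^{i\eta\cdot y},M_x]=e^{i\eta\cdot y}\bigl(b(x,D_y)-b(x,D_y+\eta)\bigr)
\]
has norm at most $|\eta|\,\|\nabla b\|_\infty$. The Fourier inversion formula for
$r_x$ then gives
\[
\|[r_x,M_x]\|\le(2\pi)^{-d/2}\,\|\nabla b\|_\infty
\int|\eta|\,|\widehat{r_x}(\eta)|\,d\eta .
\]
Now
\[
r_x(x+z)=\chi(z)\bigl(V(x+z)-V(x)-z\cdot\nabla V(x)\bigr)
+\chi(z)\,z\cdot\nabla(V-V_0)(x).
\]
This function of $z$ is supported in $B_2(0)$. By Taylor's formula and
Assumption~\ref{assum}, it is bounded in $C^{d+2}$ uniformly in $x$. It follows that
$|\widehat{r_x}(\eta)|\le C\jap{\eta}^{-d-2}$, and so
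$\|[r_x,M_x]\|\le C'\|\nabla b\|_\infty$, with $C$ and $C'$ depending only on $d$,
$V$ and $V_0$. Since $\int\|u_x\|^2\,dx=\|u\|^2$, the right-hand side
of~\eqref{eq:potential} is at most $C'\|\nabla b\|_\infty\|u\|^2$ in absolute value.
Together with~\eqref{eq:kinetic}, this proves~\eqref{eq:liouville} with
$C_0=\|\nabla g\|+C'$.
\end{proof}

We now integrate this estimate along the flow.

\begin{prop}[Egorov estimate for Lipschitz symbols]\label{prop:egorov}
For every bounded Lipschitz function $b:\R^{2d}\to\R$, every $u\in L^2(\R^d)$ and
every $t\ge0$,
\[
\bigl|\mu_{e^{-itP}u}(b)-\mu_u(b\circ\phi_0^t)\bigr|
\le C_0\,t\,e^{\Lambda t}\Lip(b)\,\|u\|^2 .
\]
\end{prop}

\begin{proof}
Both sides are continuous in $u\in L^2$, so we may take $u\in\Dom P$. Suppose first
that $b\in C_c^\infty(\R^{2d})$. For $s\in[0,t]$, set $\psi(s)=e^{-isP}u$ and
$b_s=b\circ\phi_0^{t-s}$. The function $b_s(\rho)$ is smooth in $(s,\rho)$, is
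supported in a fixed compact set, and solves $\partial_sb_s=-Hb_s$. Since $\psi$ is of
class $C^1$ with values in $L^2$,
\[
\frac{d}{ds}\,\mu_{\psi(s)}(b_s)
=2\im\bigl(b_sW\psi(s),WP\psi(s)\bigr)-\mu_{\psi(s)}(Hb_s).
\]
By~\eqref{eq:lipflow}, $\|\nabla b_s\|_\infty\le e^{\Lambda t}\Lip(b)$. It remains to
apply Lemma~\ref{lem:liouville} and to integrate over $[0,t]$.

For general $b$, mollify at scale $1/n$ and multiply by $\theta(\cdot/n)$, where
$\theta\in C_c^\infty(\R^{2d};[0,1])$ equals $1$ near the origin. This produces
functions $b^{(n)}\in C_c^\infty$ that converge to $b$ pointwise, with
$|b^{(n)}|\le\|b\|_\infty$ and $\Lip(b^{(n)})\le\Lip(b)+O(1/n)$. The estimate passes
to the limit by dominated convergence.
\end{proof}

Both parts of the theorem come from a single consequence of this proposition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a non-empty Borel set $E\subset\R^d$ and $R,T>0$, define
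\begin{equation}\label{eq:cutoff}
a(x)=\max\Bigl(0,\,1-\frac{\dist(x,E)}R\Bigr),\qquad
a_T(\rho)=\int_0^Ta\bigl(x^t(\rho)\bigr)\,dt .
\end{equation}
Then $\one_E\le a\le\one_{E_R}$ and $\Lip(a)\le1/R$. We apply~\eqref{eq:marginal} to
$e^{-itP}u$ and Proposition~\ref{prop:egorov} to $b(x,\xi)=a(x)$, and integrate in
time. With $C_T=T+C_0T^2e^{\Lambda T}$, this gives
\begin{equation}\label{eq:key}
\Bigl|\int_0^T\bigl(e^{-itP}u,\,a\,e^{-itP}u\bigr)\,dt-\mu_u(a_T)\Bigr|
\le\frac{C_T}R\,\|u\|^2,\qquad u\in L^2(\R^d).
\end{equation}

\medskip
\emph{Sufficient condition.}
Write $\kappa=\Kinf(\omega,T_0)>0$, and set $L=2C_{T_0}$ and $R=L/\kappa$. Given a
compact set $K$, we choose $E=\omega\setminus K_R$. By Lemma~\ref{lem:bounded},
$\Kinf(E,T_0)=\kappa$, and in particular $E$ is non-empty. Points of $E$ lie at
distance at least $R$ from $K$, so $E_R$ is contained in
$\Omega=\omega_R\setminus K$. Thus $\Omega$ is a non-empty open set, and
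$\one_E\le a\le\one_\Omega$.

Since $\liminf_{\rho\to\infty}a_{T_0}(\rho)\ge\kappa$ and $a_{T_0}\ge0$, there is a
ball $\mathcal B\subset\R^{2d}$ such that
$a_{T_0}\ge\frac34\kappa-\kappa\one_{\mathcal B}$ everywhere. We integrate this
inequality against $|Wu|^2$ and use~\eqref{eq:key} at time $T_0$, where
$C_{T_0}/R=\kappa/2$. We get
\[
\frac\kappa4\,\|u\|^2\le\int_0^{T_0}\|e^{-itP}u\|_{L^2(\Omega)}^2\,dt
+\kappa\,\|\one_{\mathcal B}Wu\|^2,\qquad u\in L^2(\R^d).
\]
The operator $\one_{\mathcal B}W$ is compact, because its integral kernel
$(2\pi)^{-d/2}\one_{\mathcal B}(x,\xi)e^{-iy\cdot\xi}g(y-x)$ is square integrable.
Proposition~\ref{prop:compact}, applied with $Q=\kappa W^*\one_{\mathcal B}W$, yields
$\Obs(\Omega,T_0)$, and hence $\Obs(\Omega,T)$ for all $T\ge T_0$.

\medskip
\emph{Necessary condition.}
The set $\omega$ is non-empty since $\Obs(\omega,T)$ holds, and we choose $E=\omega$.
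For $\rho_0=(x_0,\xi_0)\in\R^{2d}$, consider $u(y)=e^{i\xi_0\cdot y}g(y-x_0)$. Then
$\|u\|=1$, and a change of variables shows that $|Wu(\rho)|=|Wg(\rho-\rho_0)|$. As
$Wg$ is a Schwartz function, the number $\gamma=\int|\rho|\,|Wg(\rho)|^2\,d\rho$ is
finite. By~\eqref{eq:lipflow}, $\Lip(a_T)\le Te^{\Lambda T}/R$, so that
\[
\mu_u(a_T)=\int a_T(\rho_0+\rho)\,|Wg(\rho)|^2\,d\rho
\le a_T(\rho_0)+\frac{\gamma\,Te^{\Lambda T}}R .
\]
Set $c=C_T+\gamma Te^{\Lambda T}$. The observability inequality, the bounds
$\one_\omega\le a\le\one_{\omega_R}$ and~\eqref{eq:key} give
\[
\frac1{C_{\mathrm{obs}}}
\le\int_0^T\bigl(e^{-itP}u,\,a\,e^{-itP}u\bigr)\,dt
\le a_T(\rho_0)+\frac cR
\le\int_0^T\one_{\omega_R}\bigl(x^t(\rho_0)\bigr)\,dt+\frac cR .
\]
Taking the lower limit as $\rho_0\to\infty$, we obtain
$\Kinf(\omega_R,T)\ge1/C_{\mathrm{obs}}-c/R$. By Lemma~\ref{lem:bounded}, the
left-hand side equals $\Kinf(\omega_R\setminus K,T)$ for every compact set $K$.
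\end{proof}

\appendix

\section{Removal of the compact remainder}\label{app}

The following is the compactness--uniqueness argument of Bardos, Lebeau and
Rauch~\cite{BLR}; compare~\cite[Appendix~A]{Prouff}. We use the familiar variant in
which the invariance of the space of invisible solutions comes from counting
dimensions.

\begin{prop}\label{prop:compact}
Let $\Omega\subset\R^d$ be open and non-empty, and let $T,\delta>0$. Suppose that $Q$
is a compact self-adjoint operator such that
\[
\delta\|u\|^2\le\int_0^T\|e^{-itP}u\|_{L^2(\Omega)}^2\,dt+(u,Qu),
\qquad u\in L^2(\R^d).
\]
Then $\Obs(\Omega,T)$ holds.
\end{prop}

\begin{proof}
For $S>0$, consider the bounded non-negative operator
$A_S=\int_0^Se^{itP}\one_\Omega e^{-itP}\,dt$. Since $e^{-itP}$ is strongly
continuous, the kernel of $A_S$ is
\[
N_S=\bigl\{u\in L^2(\R^d):\ \one_\Omega e^{-itP}u=0\text{ for all }t\in[0,S]\bigr\},
\]
and these spaces are non-increasing in $S$.

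\medskip
\emph{Step 1 -- Reduction to $N_T=\{0\}$.}
Let $\varepsilon=\frac12\min(\delta,T)$ and $S\in[T-\varepsilon,T]$. Since
$\|A_T-A_S\|\le T-S$, we have $A_S+Q\ge\delta/2$. Thus $A_S$ is a compact perturbation
of an invertible operator. By the Fredholm alternative, $N_S$ is finite-dimensional,
and $A_S$ is invertible if $N_S=\{0\}$. A non-negative invertible operator is bounded
from below by a positive constant, so it is enough to prove that $N_T=\{0\}$.

\medskip
\emph{Step 2 -- There are no invisible solutions.}
The integer $\dim N_S$ cannot be an injective function of $S\in[T-\varepsilon,T]$. As
the spaces are nested, there are $S<S'$ in this interval with $N_S=N_{S'}=:N$. For
$0\le s\le S'-S$, the definition of $N_S$ shows that $e^{-isP}N_{S'}\subset N_S$, hence
$e^{-isP}N=N$ by equality of dimensions. By the group law, this holds for all
$s\in\R$.

Suppose that $N\ne\{0\}$. The restriction of $e^{-isP}$ to $N$ is a continuous group of
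unitary matrices. So there are $u\in N\setminus\{0\}$ and $\lambda\in\R$ with
$e^{-isP}u=e^{-is\lambda}u$ for all $s$, which means that $u\in\Dom P$ and
$Pu=\lambda u$. Then $\Delta u=2(V-\lambda)u$, while $u$ vanishes on $\Omega$ because
$u\in N$. This contradicts~\ref{F2}. Therefore $N_T\subset N=\{0\}$.
\end{proof}

\end{document}
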